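# Size- and charge-asymmetric ionic systems beyond mean field. Equation of state and onset of aggregation for extreme asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The salt-free primitive model of mobile macroions of charge $Z$ and point counterions is studied in the thermodynamic limit, with all fluctuations included. For small $\Gamma=1/(T^*\sqrt Z)$ and small volume fraction, we prove that the pressure equals that of the Poisson–Boltzmann cell model, with a controlled relative error. A dilute gas then cannot coexist with any phase of appreciably different density. This range includes the colloid limit, in which mean-field theory predicts voids coexisting with a bcc crystal. For $\Gamma\ge C\ln Z$ we prove that a dense phase plus a void has lower free energy than the dispersed suspension. Aggregation therefore sets in at $T^*\sim Z^{-1/2}$, up to one logarithm. This is the exponent proposed from simulations.

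## I. INTRODUCTION

Deionized suspensions of highly charged colloids have been reported to separate into dense ordered regions and almost empty voids [1]. It remains disputed whether Coulomb forces and hard cores can produce such a separation. The natural test is the primitive model (PM) with point counterions. Its parameters are the charge ratio $Z$, the macroion volume fraction $n_p$, and the reduced temperature $T^*=\sigma_+/(2Z\lambda_B)$. Here $\sigma_+$ is the macroion diameter and $\lambda_B$ is the Bjerrum length.

Approximate theories disagree. Ciach, Góźdź and Stell [2] considered the colloid limit, $Z\to\infty$ with $T^*$ and $Zn_p$ fixed. In a mean-field (MF) approximation they found that a very dilute gas coexists with a bcc crystal of lattice constant $3.6\sigma_+$ along the line $T^*\approx1.64Zn_p$. They later extended the MF analysis to arbitrary asymmetry, leaving the effect of fluctuations open [3]. Volume-term theories also give phase separation [4]. A nonlinear version predicts it at low ionic strength for $T^*\lesssim1/24$, independently of $Z$ [5].

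In contrast, Poisson–Boltzmann (PB) theory gives repulsion between a pair of macroions [6], and the PB cell model [7] has positive compressibility [8]. Both results neglect counterion correlations, which cause attraction at strong coupling [9]. The cell model also assumes that the macroions stay apart, which is the point at issue. From simulations and few-particle free energies, Hynninen and Panagiotopoulos [10] proposed a scaling law for the critical temperature that reads $T_c^*\propto Z^{-1/2}$ in the present units.

Rigorous work has established the thermodynamic limit [11], and a PB limit for an electrolyte around a fixed external charge [12]. To our knowledge it has not decided between the predictions above. One obstacle is that standard bounds on the correlation energy [13] involve all counterions. At low $T^*$ nearly all of them are condensed, while the pressure is set by the few that are free.

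In this work the correlation free energy of the condensed layer is never evaluated. We show instead that it is the same in an upper and a lower bound. The tools include Onsager's smearing of charges [14] and Dirichlet decoupling, as used for Coulomb gases in Ref. [15]. Our maximum-principle estimates are related to Lieb's separation argument and to Thoma's bounds on correlation functions [16]. Other moment bounds on the potential were obtained in Ref. [17].

The general estimates are derived in Sec. II. In Sec. III we obtain the equation of state for $T^*\gg Z^{-1/2}$ and prove aggregation for $T^*\ll Z^{-1/2}/\ln Z$. Section IV discusses the consequences and the limits of these results.

## II. EXACT THEORY FOR THE PM

### A. The model

There are $N$ hard macroions of charge $Z$ at positions $X_i$, and $ZN$ point counterions of charge $-1$ outside their cores. The units of length and energy are $\sigma_+/2$ and $kT$, so the Bjerrum length is $\ell=1/(ZT^*)$. The volume per macroion is $v=4\pi a^3/3$, and $n_p=a^{-3}$. We define

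$$\eta=Z^{-1/2},\qquad \Gamma=\frac{\ell}{\eta}=\frac{\eta}{T^*}.\tag{1}$$

Thus $\Gamma$ is the coupling between neighboring condensed counterions. The letters $c,C$ denote positive constants that may change from line to line.

For a kernel $K$, let $Km$ be the potential of a charge $m$, let $K(m,m')$ be the bilinear form, and put $K(m)=K(m,m)$. In $K'(m)$ the self-interactions of point charges are omitted. Let $V=1/|x-y|$ and $\nu=\sum_j\delta_{x_j}$. Let $q$ be the macroion charge, spread uniformly over the unit spheres. By Newton's theorem the PM energy is $\mathcal E=\frac\ell2V'(q-\nu)$, up to a constant. The free energy per macroion is

$$F(v)=-\lim\frac1N\ln\int Q_X\frac{dX}{N!},\qquad Q_X=\int e^{-\mathcal E}\frac{dx}{(ZN)!}.\tag{2}$$

Smearing all charges over spheres of radius $1/2$ bounds $\mathcal E$ below linearly in the particle numbers. The theorem of Lieb and Lebowitz [11] therefore applies. It states that the limit (2) exists, that $F$ is convex and nonincreasing, and that the grand-canonical pressure is the Legendre transform of the free energy of neutral systems.

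The pressure is $P=-F'$, with either one-sided derivative. Two phases coexist when $F$ is linear between their volumes. The Gibbs variational principle also gives a trial-state bound: $F(v)$ is at most the energy minus the entropy, per macroion, of a periodic array of independent cells that are neutral on average.

### B. The cell model

The PB cell profile solves

$$\phi''+\frac2r\phi'=4\pi\ell e^\phi,\qquad \phi'(1)=-\frac1{T^*},\qquad \phi'(a)=0.\tag{3}$$

We extend $\phi$ by constants. We put $\rho=e^\phi$ for $1<r<a$ and $\rho=0$ elsewhere, so that $\int\rho=Z$. Let $E=-\phi'$ and $D=r-1+T^*$. The cell pressure is $p=e^{\phi(a)}$, and $Z_c=pv$ is the renormalized charge. The cell free energy is

$$F_c=\int\Big[\frac{E^2}{8\pi\ell}+\rho(\phi-1)\Big]=Z\phi(1)-\int\Big[\frac{E^2}{8\pi\ell}+\rho\Big],\tag{4}$$

and $dF_c/dv=-p$ [7].

For $T^*\le T_0$ and large $a$, with constants depending only on $T_0$, we have

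$$c\le\ell Z_c\le C\ln a,\qquad \int_{r>2}\rho\le CZ_c,\tag{5}$$

$$E\ge\frac{7\ell Z_c}{8r^2}\ \ (1\le r\le\tfrac a2),\qquad E\ge\frac cD\ \ (1\le r\le3),\qquad \rho\le\frac C{\ell D^2}\ \ (1\le r\le2),\tag{6}$$

$$c\le-\frac{d\ln p}{d\ln v}\le2,\qquad \int_{r<2}\Big|\frac{\partial\rho}{\partial\ln p}\Big|\le\frac6\ell .\tag{7}$$

To prove these bounds, let $\kappa^2=4\pi\ell\rho$. The decreasing function $y=r^2E$ is $\ell$ times the number of counterions beyond $r$. Since $\rho\ge p$, we have $y\ge\ell Z_c(1-r^3/a^3)$, which gives the first bound in (6).

If $y(r_0)\le r_0$, then $\phi-\phi(a)\le1$ beyond $r_0$, and hence $y(r_0)\le e\ell Z_c$. Choosing $r_0$ with $y(r_0)=\min(1,1/T^*)$ gives $\ell Z_c\ge c$.

In a ball of radius $R$, the function $\kappa^2=12R^2/(R^2-s^2)^2$ of the distance $s$ from the center defines a supersolution [18]. Therefore $\kappa^2\le12/(r-1)^2$ for $r\le2$. With $y_2=y(2)$ we have $\phi(3/2)-\phi(2)\ge y_2/6$, and so $\kappa^2(2)\le48e^{-y_2/6}$. Splitting the range of integration at $r_0=\max(2,y_2)$ gives
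$$y_2\le e\ell Z_c+16y_2^3e^{-y_2/6}\le C\ell Z_c .$$
Moreover, $c/a^3\le\kappa^2(a)\le48e^{-y_2/6}$ implies $y_2\le C\ln a$. This proves (5).

Next, $(\kappa^2-E^2/2)'=2E^2/r\ge0$. On $[1,3]$ we have $E\ge c$, so $\kappa^2\le E^2/2+48\le CE^2$. Hence $(1/E)'\le C$ there, and $\kappa^2(1)\le C/T^{*2}$. This completes (6).

Finally, $\chi=\partial\phi/\partial\ln p$ obeys $\Delta\chi=\kappa^2\chi$, $\chi'(1)=0$ and $\chi(a)=1$. Thus $0<\chi\le1$ and $r^2\chi'=\ell\int_{|x|<r}\rho\chi$. The inequality $\chi(3)-\chi(2)\le1$ gives $\int_{r<2}\rho\chi\le6/\ell$. It follows that $\int\rho\chi\le CZ_c$, and that $\chi\ge1-C(\ln a)/a$ for $r\ge a/2$. So also $\int\rho\chi\ge Z_c/2$. Differentiating $\int\rho=Z$ gives $-d\ln v/d\ln p=\int\rho\chi/Z_c$, which proves (7).

### C. Fluctuations of the potential

Let $\Omega$ be $\mathbb R^3$ or a bounded convex domain, with Dirichlet Green function $G$, where $-\Delta G=4\pi\delta$. In this subsection $\rho$ is an arbitrary positive background and $z(x)$ is an activity. Both are bounded and have bounded support. Define

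$$U=\frac\ell2G'(\rho-\nu),\qquad Y(z,\rho)=\sum_k\frac1{k!}\int e^{-U}\prod_{j=1}^kz(x_j)\,dx_j,\qquad f=\ell G(\rho-\nu),\tag{8}$$

and let $W_\Omega[\rho]=\ln Y(\rho,\rho)-\int\rho$. Averages obey the insertion identity

$$\Big\langle\sum_jg(x_j,\nu-\delta_{x_j})\Big\rangle=\int z(x)\big\langle e^{f(x)}g(x,\nu)\big\rangle dx.\tag{9}$$

In particular, the density is $\rho_1=z\langle e^f\rangle$. Differentiating (8) gives

$$\frac{\delta\ln Y}{\delta\rho(x)}=-\langle f(x)\rangle,\qquad\frac{\delta W_\Omega}{\delta\rho(x)}=\big\langle e^{f(x)}-1-f(x)\big\rangle\ge0.\tag{10}$$

*Mean potential.* Suppose that $\rho\le e^\mu z$ with $\mu\ge0$. Add fixed negative point charges $-\tau$, and put $f_\tau=f-\ell G\tau$. Then

$$\psi:=\langle f_\tau\rangle_\tau\le\mu.\tag{11}$$

Indeed, Jensen's inequality gives $\rho_1\ge ze^\psi\ge\rho e^{\psi-\mu}$. So $\psi$ is subharmonic wherever it exceeds $\mu$, and it vanishes at the boundary or at infinity. By (10) and (11), $Y(z,\rho)\le Y(z,z)$ whenever $\rho\le z$.

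*Upper tail.* Call $\rho$ *admissible* if its mass in every ball $B(x,r)$ is at most $2Zr^2$. Any density below a radial one of mass $2Z$ that vanishes in the unit ball is admissible. Admissibility implies

$$\ell\int_{B(x,2\eta)}\frac{\rho(y)\,dy}{|x-y|}\le8\Gamma.\tag{12}$$

For $0\le t\le1$, the $t$-derivative of $\ln\langle e^{tf_\tau(x)}\rangle_\tau$ is $k(x)$, where $k=\langle f_\tau\rangle_{\tau+t\delta_x}$. By (11), $k\le\mu+\Gamma$ on the boundary of $B(x,\eta)\cap\Omega$. Also $-\Delta k\le4\pi\ell(\rho-\tau)$. Green's representation on this set, together with (12), bounds $k(x)$.

For $\tau=0$ and $\mu=0$ we obtain

$$\langle e^{tf(x)}\rangle\le e^{C\Gamma}\qquad(0\le t\le1).\tag{13}$$

For $\Omega=\mathbb R^3$ we keep the term in $\tau$ and insert ions one at a time. This bounds the $k$-point densities:

$$\rho_k\le\prod_jz(x_j)e^{\mu+C\Gamma}\ \exp\Big[-\ell\sum_{i<j}\Big(\frac1{|x_i-x_j|}-\frac1\eta\Big)_+\Big].\tag{14}$$

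*Lower tail.* Let $z=\rho$ be admissible, with support at least $3\eta$ from $\partial\Omega$. Let $b$ be the normalized indicator of $B(0,\eta)$, and put $\bar f=\ell G[(\rho-\nu)*b]$. Within $\eta$ of the support, $\bar f(x)$ is the mean of $f$ over $B(x,\eta)$. Elsewhere $\bar f=f$.

Take $y$ in the support with $|x-y|<\eta$. Since $\Delta f\ge-4\pi\ell\rho$, Eq. (12) shows that $f(y)$ exceeds the mean of $f$ over $B(y,2\eta)$ by at most $8\Gamma$. That ball contains $B(x,\eta)$, which has one eighth of its volume. Hence
$$f(y)\le\tfrac18\bar f(x)+\tfrac78\hat f+8\Gamma,$$
where $\hat f$ is the mean over the rest of the ball. Jensen's inequality and (13) give $\langle e^{f(y)-\bar f(x)/8}\rangle\le e^{C\Gamma}$.

Now put $m(x)=\langle e^{-\bar f(x)/8}\rangle$. Inserting an ion lowers $\bar f$ by at most $3\Gamma/2$. Therefore (9) gives
$$\Delta m\ge\frac{\pi\ell}2\big\langle e^{-\bar f/8}(\rho-\nu)*b\big\rangle\ge\frac{\pi\ell}2(\rho*b)\big(m-e^{C\Gamma}\big).$$
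Since $m\to1$ at the boundary or at infinity, the maximum principle yields $m\le e^{C\Gamma}$. With (13), this gives $\langle\cosh(\bar f/8)\rangle\le e^{C\Gamma}$. The function $\cosh\sqrt s$ is convex, so

$$\langle f(x)^2\rangle\le C(\Gamma+\Gamma^2)\quad\text{at distance at least $\eta$ from the support.}\tag{15}$$

The bound on $m$ also gives $\langle\bar f\rangle\ge-C\Gamma$. By (12) and $\rho_1\le e^{C\Gamma}\rho$, we have $\langle f-\bar f\rangle\ge-8\Gamma e^{C\Gamma}$. For $\Gamma\le1$ it follows that, at every point,

$$-C\Gamma\le\langle f\rangle\le0,\qquad0\le\frac{\delta W_\Omega}{\delta\rho}\le C\Gamma.\tag{16}$$

### D. Division into cells

Enclose the macroion cores in disjoint bounded convex cells $\Omega_i$. Let $G$ now be the sum of their Green functions, extended by zero, and put $H=V-G$. Let $d(x)$ be the distance from $x$ to the boundary of its cell, with $d=0$ outside the cells.

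The kernel $H$ is positive semidefinite, since $4\pi H(m)=\int|\nabla Hm|^2$. In each variable it is superharmonic on $\mathbb R^3$ and harmonic inside the cells. Smearing the counterions over balls of radius $\eta'$ therefore lowers their mutual $H$-interaction. Call the smeared charge $\bar\nu$. The $H$-self-energy of a smeared ion is at most $C/(d+\eta')$, because $H\le V$ and $H(x,x)\le1/d(x)$. Hence

$$\mathcal E\ge\frac\ell2G'(q-\nu)+\frac\ell2H(q-\bar\nu)-\ell H(q,\nu-\bar\nu)-\sum_j\frac{C\ell}{d(x_j)+\eta'}.\tag{17}$$

## III. EXTREME ASYMMETRY

We prove two statements.

**Result 1 (weak coupling).** *Fix $T_0$. There are $\Gamma_0,n_0,C>0$, depending only on $T_0$, with the following property. Let $T^*\le T_0$, $\Gamma\le\Gamma_0$ and $n_p\le n_0$, and put $\delta=\Gamma+n_p^{1/3}\ln(1/n_p)$. Then*

$$|P/p-1|\le C\sqrt\delta.\tag{18}$$

*A phase of volume fraction $n_p$ can coexist with a denser phase $n_p'$ only if*

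$$n_p'/n_p\le1+C\sqrt\delta.\tag{19}$$

*If $r_i$ is the distance from macroion $i$ to the nearest other macroion, then*

$$\limsup_{N\to\infty}\frac1N\Big\langle\sum_i\frac{\sigma_+}{r_i}\Big\rangle\le C\big(\Gamma+n_p^{1/3}\big).\tag{20}$$

Let $F_L(v)$ be the free energy of the *dispersed* suspension, in which all macroion centers are constrained to be at least $L\sigma_+$ apart. Put $v_1=500$.

**Result 2 (strong coupling).** *There are absolute constants $L,Z_0,C,c>0$ such that, for $Z\ge Z_0$, $\Gamma\ge C\ln Z$ and $v_1\le v\le e^{c\Gamma}$,*

$$F(v)\le F(v_1)\le F_L(v)-c/T^*.\tag{21}$$

Here $F(v_1)$ is the free energy of a dense region of fixed density, with the rest of the container left empty. In the range of Result 1 we shall find the opposite inequality, $F(v_1)>F_L(v)$.

In Secs. III A–C, $\Gamma$ is small, $a$ is large, and $\rho$ is the cell profile. We write $\rho_{\rm in}=\rho\,1_{r<2}$ and $W_*=W_{\mathbb R^3}[\rho_{\rm in}]$.

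### A. Lower bound on the free energy

Fix any macroion positions; contacts are allowed. Let $\Omega_i$ be the Voronoi cell of $X_i$ intersected with $B(X_i,a)$. In each cell use the profiles $\phi$ and $\rho$ centered at $X_i$. When discussing one cell we put its center at the origin.

We first show that

$$0\le\ell G\rho\le3d/T^*.\tag{22}$$

Take the supporting half-space at the boundary point nearest to the given point. For $x$ in this half-space, let $t$ be its distance from the plane and $x^*$ its mirror image. Then $|x^*|\ge1+t$ and $|x^*|\ge|x|$. Using the full radial profile, form
$$\ell V\rho(x)-\ell V\rho(x^*)+4\pi\ell\int_0^\infty\min(t,s)\,\rho(1+s)\,ds .$$
This function is nonnegative. Its negative Laplacian is at least $4\pi\ell\rho$, because $\rho$ decreases for $r>1$. It is at most $3t/T^*$, because $|\nabla\ell V\rho|\le\ell Z$ and $4\pi\int\rho\,dr\le Z$. The maximum principle gives (22).

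*Extraction of the mean field.* The function $\Psi=\phi(\min_i|x-X_i|)-\ln p$ has compact support and Lipschitz constant at most $1/T^*$. Write $\Psi=\Psi_0+\Psi_h$ with $\Psi_0=\ell G(q-\rho)$. Then $\Psi_h$ is harmonic in the cells, and the two gradients are orthogonal. Let $U_i$ be the energy (8) in $\Omega_i$. Completing squares gives
$$\frac\ell2G'(q-\nu)=\int\Psi_0\,d(q-\nu)-\int\frac{|\nabla\Psi_0|^2}{8\pi\ell}+\sum_iU_i,$$
$$\frac\ell2H(q-\bar\nu)\ge\int\Psi_h\,d(q-\bar\nu)-\int\frac{|\nabla\Psi_h|^2}{8\pi\ell}.$$

Insert these in (17) with $\eta'=\eta$. The smearing leaves the term $-\int\Theta\,d(\nu-\bar\nu)$, where
$$\Theta=\ell Hq-\Psi_h=\ell Vq-\Psi-\ell G\rho .$$
Ions with $d\ge\eta$ contribute nothing, since $\Theta$ is harmonic in the cells. Each other ion contributes at most $C\eta/T^*=C\Gamma$. This follows from (22), the Lipschitz bound on $\Psi$, and the fact that a ball of radius $\eta$ meets a bounded number of cores. Thus

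$$\mathcal E\ge\int\Psi\,d(q-\nu)-\int\frac{|\nabla\Psi|^2}{8\pi\ell}+\sum_iU_i-\sum_js(x_j),\qquad s=\frac{C\ell}{d+\eta}\le C\Gamma.\tag{23}$$

Neutrality lets us add $\ln p$ to $\Psi$. We then bound $Q_X$ by summing over all counterion numbers. Let $v_{\rm out}$ be the container volume outside the cells, and put $z=\rho e^s\le2\rho$. We obtain

$$\ln Q_X\le pe^{C\Gamma}v_{\rm out}+\sum_i\Big[-Z\phi(1)+\int_{\Omega_i}\frac{E^2}{8\pi\ell}+\ln Y_i(z,\rho)\Big].\tag{24}$$

*Removal of the outer counterions.* Let $1+h$ be the distance from the center of a cell $\Omega$ to its boundary. Define
$$\Lambda=1+\ln_+\frac1{h+T^*},\qquad S=\{x\in\Omega:\ 1\le|x|\le2,\ d(x)\ge D(x)\}.$$

For $1\le r\le2$, the fraction of the sphere $|x|=r$ that lies outside $\Omega$ or has $d\le t$ is at most $C(r-1+t)$. This is trivial for $t>1$. For $t\le1$ only neighbors within distance 6 matter, and each cuts off a cap of relative area at most $r-1+t$. The fraction is zero if $r-1+t<h$.

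On $S$ we have $d\ge r-1$ and $2d\ge h+T^*$, so the spherical average of $1_S/d$ is at most $C\Lambda$. Radial integration with (5) and (6) gives

$$\int_{\Omega\setminus S}\rho\le CZ_c+\frac{C\Lambda}\ell,\qquad\ell\int_S\frac\rho d\le\frac{C\Gamma^2\Lambda}\ell,\qquad\int_{\Omega^c}\frac{dy}{|y|^2D^2}\le C\Lambda.\tag{25}$$

We have $\ln Y(z,\rho)\le\ln Y(z,z)=\int z+W_\Omega[z]$. Lower the background from $z$ to $\rho1_S$ in two steps.

First remove the layer $d<3\eta$. In this layer, (13) and (22) give $-\langle f\rangle\le(e^{C\Gamma}-1)\,\ell Gz\le C\Gamma$. So the derivative (10) is at most $C\Gamma$.

Then remove the remaining excess, using (16). This is allowed because $d\ge T^*\ge4\eta$ on $S$. Since $z-\rho\le Cs\rho$, Eq. (25) yields

$$\ln Y(z,\rho)\le\int_\Omega\rho+W_\Omega[\rho1_S]+C\Gamma\Big(Z_c+\frac\Lambda\ell\Big).\tag{26}$$

*Removal of the cell wall.* Dilate the cell to $t\Omega$, with $1\le t<\infty$, keeping the background $\rho1_S$ fixed. By approximation from outside we may take $\Omega$ smooth. Hadamard's formula for the variation of $G$ gives
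$$-\frac{dW_{t\Omega}}{dt}\le\frac1{8\pi\ell}\int_{\partial(t\Omega)}\big\langle(\partial_nf)^2\big\rangle\,\frac{y\cdot n}t\,dS .$$
This is an inequality because the nonnegative self-terms are absent from $U$.

The function $\langle f^2\rangle^{1/2}$ is subharmonic outside $S$ and vanishes on the wall. By (15) and comparison with $1/|x|$, it is at most $C\sqrt\Gamma/(1+|x|)$ at distance at least $\eta$ from $S$.

For $y\notin\Omega$ and $x\in S$ we have both $|y-x|\ge D(x)$ and $|y-x|\ge|y|-|x|$. Hence ${\rm dist}(y,S)\ge D(y)/2$. For a wall point $y$, the preceding bound therefore holds throughout $B(y,D/4)\cap t\Omega$. By convexity this set lies in a half-ball. Comparison with the harmonic measure of the curved side of the half-ball gives
$$\langle(\partial_nf)^2\rangle\le\frac{C\Gamma}{|y|^2D^2}.$$

The moving wall sweeps $\Omega^c$ exactly once. Using (25) and the monotonicity in (10), we find

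$$W_\Omega[\rho1_S]\le W_{\mathbb R^3}[\rho1_S]+C\Gamma\Lambda/\ell\le W_*+C\Gamma\Lambda/\ell.\tag{27}$$

*Cost of a truncated cell.* By (4),
$$-Z\phi(1)+\int_\Omega\Big[\frac{E^2}{8\pi\ell}+\rho\Big]-p|\Omega|=-F_c-pv-\gamma,$$
where
$$\gamma=\int_{B(0,a)\setminus\Omega}\Big[\frac{E^2}{8\pi\ell}+\rho-p\Big]\ge\frac1{4\ell}\int_{1+h}^aE^2\,r\,(r-1-h)\,dr\ge0 .$$
The first inequality keeps only the field energy beyond the nearest face. By (6),

$$\gamma\ge\frac c\ell(\Lambda-C),\qquad\text{and}\qquad\gamma\ge\frac{c\,\ell Z_c^2}{1+h}\quad\text{if }1+h\le\frac a4.\tag{28}$$

The errors in (26) and (27) grow logarithmically as two macroions approach contact, and so does $\gamma$. For small $\Gamma$ they are therefore bounded by $\gamma/2+C\Gamma Z_c$. Since $v_{\rm out}\le Nv-\sum_i|\Omega_i|+o(N)$, we obtain, uniformly in $X$,

$$\ln Q_X\le-N\big[F_c-W_*-C\Gamma Z_c\big]-\frac12\sum_i\gamma_i+o(N).\tag{29}$$

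Integration over $X$ adds at most $N(\ln v+1)$.

### B. Upper bound on the free energy

Divide space into cubes of volume $v$. In each cube, independently, place a macroion uniformly within distance $a/8$ of the center. The ball $B$ of radius $a/2$ around it stays at least $a/6$ from the faces. Add three independent sets of counterions.

1. For $1<r<2$, use the Gibbs state of $Y(\rho_{\rm in},\rho_{\rm in})$ in $\mathbb R^3$. Write its radial density as $\rho_{\rm in}+\tau$, so that its mean potential is $\psi=-\ell V\tau$. By (16) at $r=2$, the excess $\zeta=\int\tau$ obeys $0\le\zeta\le C\Gamma/\ell\le C\Gamma Z_c$.
2. For $2<r<a/2$, use a Poisson process of density $\rho$.
3. In the rest of the cube, use a Poisson process of constant density $\tilde\rho$, chosen for mean neutrality. This region has the volume of the shell $a/2<r<a$, on which $p\le\rho\le Cp$. Hence $p/2\le\tilde\rho\le Cp$.

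Given the macroion positions, the mean energy is the energy of the mean charge plus a correlation term $\langle U\rangle-\frac\ell2V(\tau)$ for each cube.

The energy of the mean charge is at most that of any field with the correct divergence. In $B$ we use $-\nabla(\phi+\psi)$. Its energy is at most
$$\int_B\frac{E^2}{8\pi\ell}-\int\tau\,[\phi-\phi(a/2)]+\frac\ell2V(\tau).$$
In the rest of the cube we use the Neumann solution with matching flux on $\partial B$ and no flux through the faces. By scaling, its energy is at most $C\ell Z_c^2/a$.

The negative entropies of the first two sets of ions are
$$\int(\rho_{\rm in}+\tau)\phi-\int\rho_{\rm in}-\langle U\rangle-W_*\qquad\text{and}\qquad\int_{2<r<a/2}\rho(\phi-1).$$
By convexity of $\rho\ln\rho$, that of the third set is at most $\int_{r>a/2}\rho(\phi-1)-\zeta\ln\tilde\rho$.

In the sum, $\langle U\rangle$, $V(\tau)$ and $\int\tau\phi$ cancel. The terms in $\zeta$ combine to $\zeta[\phi(a/2)-\ln\tilde\rho]\le C\zeta$. The macroion entropy is $\ln v-C$. Since $1\le C\ell Z_c\le C\Gamma Z_c$, we arrive at

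$$F(v)\le F_c-W_*-\ln v+C\Gamma Z_c+C\ell Z_c^2/a.\tag{30}$$

### C. Equation of state and stability of the dilute phase

Equations (29), (30) and (5) give

$$\big|F(v)-F_c(v)+W_*+\ln v\big|\le C\delta Z_c.\tag{31}$$

By (7) and (16), $W_*$ changes by at most $C\Gamma Z_c$ over the range $[v/2,2v]$. Convexity places $P$ between the difference quotients of $-F$ on $[v,(1+t)v]$ and on $[(1-t)v,v]$. With (7), this gives $P=p\,[1+O(t+\delta/t)]$ for $t\le1/2$. The choice $t=\sqrt\delta$ proves (18).

If volumes $v'<v$ coexist, then $P$ is constant between them. On the interval from $\max(v',v/2)$ to $v$, Eq. (18) allows $p$ to change only by a factor $1+C\sqrt\delta$. By (7), the ratio of the endpoints is then at most $1+C\sqrt\delta$. This is less than 2 for small $\Gamma_0$ and $n_0$, which proves (19).

Jensen's inequality, (29) and (30) give
$$\frac12\Big\langle\sum_i\gamma_i\Big\rangle\le\ln\big\langle e^{\sum_i\gamma_i/2}\big\rangle\le CN\Big(\Gamma Z_c+\frac{\ell Z_c^2}a\Big)+o(N).$$
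Since $1+h_i=\min(r_i/2,a)$, Eqs. (28) and (5) yield (20). This completes the proof of Result 1.

The trial state keeps the macroions at least $a$ apart. For $a\ge2L$ it follows that $F_L(v)\le F(v)+C\delta Z_c$. On the other hand, (18) gives $F(v_1)\ge F(v/2)\ge F(v)+cZ_c$. Hence $F(v_1)>F_L(v)$.

In the colloid limit of Ref. [2], $\delta=O(Z^{-1/3}\ln Z)$. Also $0\le\phi(r)-\phi(a)\le1/(T^*r)$, so $Z_c/Z\to1$. The pressure is asymptotically that of ideal counterions, and the relative density gap of any transition tends to zero. The crystal predicted in Ref. [2] has $n_p'\approx0.02$, so that $n_p'/n_p\to\infty$. This coexistence is therefore absent in the PM.

### D. Aggregation at strong coupling

Let $w=\theta\eta$ and $A=\{1<|x|<1+w\}$. We choose in turn a small $\theta$, a large $L$, and then large $Z_0$ and $C_1$, and we assume $\Gamma\ge C_1\ln Z$. In the estimates below, $c$ and $C$ do not depend on these choices.

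*Confinement to a thin shell.* Let $G$ be the Green function of $B(0,L)$, and put one macroion at the center. For any counterion configuration, let $u=\ell G(q-\nu)$ and $M=\sup u\ge0$. We claim that

$$u(x)\le M-\beta_0\quad\text{for }|x|=1+w,\qquad\beta_0=c\,\theta\Gamma,\tag{32}$$

$$e^M\le1+CT^{*-3}\int_Ae^u.\tag{33}$$

For (32), let $g=M-u\ge0$, $\hat x=x/|x|$ and $B=B(\hat x,w/4)$. Test the equation $\Delta g=4\pi\ell(q-\nu)$ against a bump function $\omega$ with $0\le\omega\le1$ and $|\Delta\omega|\le C/w^2$.

If $B(\hat x,w/8)$ contains an ion, take $\omega$ supported in $B$ and equal to one on that ball. Then $\int\omega\,d(\nu-q)\ge1/2$. Otherwise take $\omega$ supported in $B(\hat x,w/8)$ and equal to one on $B(\hat x,w/16)$. Then $\int\omega\,d(q-\nu)\ge c\theta^2$. In both cases the mean of $g$ over $B$ is at least $c\theta^2\ell/w=c\theta\Gamma$.

It remains to bound this mean by $Cg(x)$. Outside the core $g$ is superharmonic. For $1\le r\le1+w/4$, the Poisson kernel of the annulus $r<|y|<2$ therefore gives
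$$g(x)\ge c\int_{|\xi|=r}\frac{w\,g(\xi)}{|x-\xi|^3}\,dS .$$
Integrating over $r$ bounds the integral of $g$ over the outer part of $B$ by $Cw^3g(x)$. Inside the core $g$ is harmonic. The interior Poisson kernel, integrated over the inner part of $B$, is at most $Cw^4/|x-\xi|^3$. The case $r=1$ of the last display then gives the same bound for the inner part. This proves (32).

For (33), note that $u$ is subharmonic off the unit sphere. If $M>0$, it is therefore attained at a point $y$ on that sphere. The function $u-\ell Vq$ is subharmonic, and $\ell Vq$ has Lipschitz constant $1/T^*$. So the mean of $g$ over $B(y,T^*)$ is at most 1. At least half of this ball lies in $A$, because $T^*\le w$. Jensen's inequality gives (33).

Let $\mathcal P$ be the Gibbs state with energy $\frac\ell2G'(q-\nu)$ and ions confined to $A$. Choose its activity $z_0$ so that the mean number of ions is $Z$. Call its partition function $Y_A$ and its free energy $F_A=Z\ln z_0-\ln Y_A$.

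The mean charge is radial and neutral, so $\langle u\rangle=0$ for $|x|\ge1+w$. At $|x|=1+w$, Jensen's inequality, (32), (33) and the insertion identity give
$$z_0\le z_0\langle e^{u(x)}\rangle\le e^{-\beta_0}\big(z_0+CZT^{*-3}\big).$$
Since $T^{*-3}=\Gamma^3Z^{3/2}$, it follows that $z_0\le e^{-\beta_0/2}$ for large $C_1$.

*The dispersed suspension.* Apply (17) with $\Omega_i=B(X_i,L)$ and $\eta'=L\eta$, and drop the nonnegative second term. The third term involves only ions with $d<\eta'$. Near such an ion $Vq$ is harmonic and $0\le\ell Gq\le C\eta'/(T^*L^2)=C\Gamma/L$. The total error per ion is thus at most $s_0=C\ell/L$ in the shells and $s_1=C\Gamma/L$ elsewhere. We take $L$ so large that $s_1\le\beta_0/4$.

Summing over counterion numbers at activity $z_0e^{-s_0}$ gives
$$Q_X\le\big(z_0e^{-s_0}\big)^{-ZN}\exp\big(z_0e^{s_1}Nv\big)\,Y^N .$$
Here $Y$ is the partition function of one ball, with activity $z_0$ in $A$ and $z_0e^{s_1}$ beyond $A$.

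If $A$ holds more than $10Z$ ions, then $u\le0$ on $A$, because $G\ge1/10$ there. By the insertion identity, the mean number of ions in $A$ in the state $Y$ is therefore at most $10Z+2$. Beyond $A$, subharmonicity and (32) give $u\le\max(0,M-\beta_0)$. By (33), the mean number of ions beyond $A$ is at most
$$CL^3e^{s_1}\big(z_0+ZT^{*-3}e^{-\beta_0}\big)\le\tfrac12 .$$
Hence $Y\le2Y_A$. For $v\le e^{\beta_0/4}$ we obtain

$$F_L(v)\ge F_A-\frac C{LT^*}-\ln v-3.\tag{34}$$

*Removal of the wall.* Let $\rho=z_0\exp[\ell G(q-\rho)]$ be the radial PB solution on $A$. It exists as the minimizer of the strictly convex PB functional. Completing the square shows that $\mathcal P$ is the state (8) with $z=\rho$.

Equation (11) at $|x|=2$ gives $\int\rho\le Z$, so $\rho$ is admissible. The difference $u-f$ is not random and $\langle u\rangle=0$. Hence (15) gives $\langle u^2\rangle\le C\Gamma^2$ on $|x|=2$.

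Outside the shell, expand $u=\sum a_{lm}Y_{lm}\,(r^{-l-1}-r^lL^{-2l-1})$. Then
$$\frac\ell2H(q-\nu)=\frac1{8\pi\ell}\sum\frac{(2l+1)\,a_{lm}^2}{L^{2l+1}}\le\frac C{\ell L}\int_{|x|=2}u^2\,dS .$$
Since $\Gamma^2/\ell=1/T^*$, the free energy of $\mathcal P$ with the true Coulomb interaction is at most

$$F_A+\frac C{LT^*}.\tag{35}$$

*Binding of a pair.* Place two macroions at a distance between $2+2w$ and $2+3w$. Let $\mathcal P_0$ consist of two independent copies of $\mathcal P$. Their mean interaction vanishes by Newton's theorem. Let $\mathcal P_1$ be the Coulomb Gibbs state on the two shells, with activity $z_1$ chosen to give mean number $2Z$. Its free energy lies below that of $\mathcal P_0$ by exactly the relative entropy $\mathcal S(\mathcal P_0|\mathcal P_1)$.

Take the admissible background $\rho_0=Z/|A|$ on each shell. There $0\le\ell V(q-\rho_0)\le w/T^*\le\Gamma$. So $\mathcal P_1$ has the form (8) with $z_1\le z\le z_1e^\Gamma$.

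We must have $z_1\le\rho_0$. Otherwise (11) gives $\psi=\langle f\rangle\le0$. By neutrality, $\psi$ has zero mean on large spheres, so it vanishes throughout the exterior of the two balls. Just inside the outer surface of a shell, $\rho_1\ge z_1e^\psi>\rho_0$, so $\Delta\psi>0$. This contradicts the strong maximum principle. Hence (14) applies with $\mu=\ln(\rho_0/z_1)$, and its one-body factor is at most $\rho_0e^{C\Gamma}$.

Let $K$ count the pairs of counterions at distance at most $7w$, and put $\alpha=\Gamma/(20\theta)$. For small $\theta$, each such pair contributes a factor at most $e^{-2\alpha}$ to (14).

Bound $e^{\alpha K}$ by the sum of $e^{\alpha K(T)}$ over all subsets $T$ of ions in which every ion belongs to such a pair. A subset of size $k$ has $K(T)\ge k/2$. For small $\theta$ we therefore get
$$\langle e^{\alpha K}\rangle_{\mathcal P_1}\le\exp\big(2Ze^{C\Gamma-\alpha/2}\big)\le e .$$

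In $\mathcal P_0$ the two shells are independent and isotropic. Take an ion of the first shell within angle $\sqrt w$ of the axis joining the macroions. Take an ion of the second shell within angle $w$ of the mirror direction. Their distance is at most $7w$. Thus $\langle K\rangle_{\mathcal P_0}\ge cZ^2w^3=c\theta^3\sqrt Z$. The entropy inequality gives

$$\mathcal S(\mathcal P_0|\mathcal P_1)\ge\alpha\langle K\rangle_{\mathcal P_0}-\ln\langle e^{\alpha K}\rangle_{\mathcal P_1}\ge\frac{c\theta^2}{T^*}-1.\tag{36}$$

Now put one such pair in each cube of side 10, so that the volume per macroion is $v_1$. Distribute the center of the pair over a unit ball, its length over the stated interval, and its orientation isotropically. Different pairs have zero mean interaction, and the positional entropy of a pair is at least $\ln(cw)$. By (35) and (36),
$$F(v_1)\le F_A+\frac{C}{LT^*}-\frac{c\theta^2}{T^*}+C\ln\frac1w .$$
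Compare this with (34), taking $L$ large relative to $\theta^{-2}$. The logarithms are negligible beside $1/T^*=\Gamma\sqrt Z$ for large $Z_0$. This proves Result 2.

## IV. SUMMARY AND DISCUSSION

For a dilute salt-free suspension with $T^*\gg Z^{-1/2}$, the PB cell model gives the asymptotically exact pressure of the PM. This includes the regime of strong charge renormalization. The macroions were not assumed to occupy separate cells. They stay apart because, by (28), the repulsion outweighs the correlation attraction even at contact.

This settles the effect of fluctuations on the gas–bcc coexistence of Ref. [2]: it does not survive in the colloid limit. In that limit, Eq. (20) shows that typical nearest-neighbor distances are of order $\sigma_+n_p^{-1/3}$, rather than a fixed multiple of $\sigma_+$. Result 1 also excludes any $Z$-independent temperature for void formation in the salt-free PM, such as the threshold of Ref. [5] would suggest. It does not exclude freezing into a crystal that fills the container with a small density gap.

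At $n_p\sim1/Z$, the inequality between $F(v_1)$ and $F_L(v)$ reverses within the window
$$\frac{c}{\sqrt Z\,\ln Z}\le T^*\le\frac C{\sqrt Z}.$$
Below this window, the probability that $N$ macroions remain dispersed is at most $\exp[-cN/T^*+o(N)]$. The exponent $1/2$ in Result 1 is therefore optimal, and it agrees with the exponent proposed in Ref. [10].

Result 2 proves aggregation. It does not prove a sharp first-order transition, identify the structure of the dense phase, or locate the critical point studied in Ref. [10]. The logarithmic window also remains open. The constants have not been evaluated, so the bounds do not classify individual experiments. Added salt and dielectric contrast lie outside the model treated here.
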